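\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\av}{\int_{\partial\Delta}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Mean value inequalities for extremal length]{Sharp mean value inequalities for extremal length on Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extremal length functions are plurisubharmonic on Teichm\"uller space. We determine by how much their means over the boundaries of holomorphic disks exceed their values at the centers. The resulting inequality is sharp and has no constant depending on the surface. It holds for all measured foliations in finite type, and for simple closed curves on every hyperbolic Riemann surface. For closed surfaces of genus $g$ it gives uniform strict plurisubharmonicity of order $2g-1$ on the thick part, and this order is optimal. The proof moves a foliated annulus holomorphically by solving a nonlinear Riemann--Hilbert problem for each leaf.
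\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a hyperbolic Riemann surface and let $\T(S)$ be its Teichm\"uller space. We study the extremal length function $\Ext_\F:\T(S)\to\mathbb{R}_+$ in two settings:
\begin{itemize}
\item $S$ is closed or finitely punctured, and $\F$ is any nonzero measured foliation;
\item $S$ is arbitrary, and $\F=\gamma$ is a simple closed curve, not homotopic to a point or a puncture.
\end{itemize}
In the first setting $\Ext_\F$ is known to satisfy the sub-mean value inequality on holomorphic disks. This paper finds the remainder term in that inequality, in both settings.

\subsection{Motivation and main results}
For closed surfaces, Liu and Su \cite{LS} proved that $\Ext_\F$ is plurisubharmonic, and that $\Ext_\gamma$ is strictly plurisubharmonic on an open dense set. Miyachi \cite{Miyachi} proved, in finite type, that $\log\Ext_\F$ and even $-1/\Ext_\F$ are plurisubharmonic. Both arguments compute the Levi form where the Hubbard--Masur differential has simple zeros, and reach the other points by a limit in which strictness is lost. Liu and Su raise the problem of understanding these other points \cite[\S5]{LS}.

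Let $\Delta$ be the unit disk and $\lambda$ the normalized arc length on $\partial\Delta$. A \emph{disk at} $X\in\T(S)$ is a holomorphic map $f$ from a neighborhood of $\overline\Delta$ to $\T(S)$ with $f(0)=X$. Its \emph{gain} is
$$G_\F(f)=\av\log\Ext_\F(f(t))\,d\lambda-\log\Ext_\F(X).$$
Let $\Phi$ be the holomorphic quadratic differential on $X$ with vertical foliation $\F$, and put $q=\Phi/\int_X|\Phi|$. For a tangent vector $v$ at $X$ of Teichm\"uller norm $\|v\|\le1$, define
$$N(v)=\min\Big\{\int_X|\mu|^2|q| \ :\ \mu\text{ represents }v,\ \|\mu\|_\infty\le1\Big\},$$
$$N^\perp(v)=N(v)-|\langle v,q\rangle|^2 .$$
Then $N(v)>0$ unless $v=0$, and $N^\perp(v)>0$ unless $v$ is tangent to the Teichm\"uller disk of $q$ (see \S\ref{sec:tangent}). The main result is:

\begin{theorem}\label{thm:main}
Every disk $f$ at $X$, with $v=f'(0)$, satisfies
\begin{equation}\label{eq:log}
G_\F(f)\ \ge\ \log\frac1{1-N(v)},
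\end{equation}
\begin{equation}\label{eq:recip}
\av\frac{\Ext_\F(X)}{\Ext_\F(f(t))}\,d\lambda\ \le\ 1-\frac16N^\perp(v).
\end{equation}
Both are equalities for the disks $f(t)=[kt\,\bar q/|q|]$, $0\le k<1$. Moreover, for every $v$ with $\|v\|\le1$ there is a disk $f$ at $X$ with $f'(0)=v/\sqrt3$ and $G_\F(f)\le N(v)$.
\end{theorem}

So $N$ describes the least possible gain for every foliation, point and direction, up to a factor $\sqrt3$ in the tangent vector. For simple closed curves, Theorem \ref{thm:exact} removes this factor too: it identifies the least possible mean of $\Ext_\gamma$ exactly, as a weighted extremal length.

Dropping the remainders in Theorem \ref{thm:main} gives back the plurisubharmonicity theorems of Liu--Su and Miyachi, and extends them to infinite-dimensional Teichm\"uller spaces. Estimating the remainder gives the precise degree of strictness at every point. For $0<r\le1$ put
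$$\omega_1(r)=r^2,\qquad \omega_2(r)=\frac{r^2}{\log(e/r)},\qquad \omega_m(r)=r^{(m+2)/2}\quad(m\ge3).$$

\begin{theorem}\label{thm:order}
Let $S$ be closed of genus $g\ge2$.
\begin{enumerate}
\item[(a)] For each $\epsilon>0$ there is $c=c(g,\epsilon)>0$ such that
$$G_\F(f)\ge c\,\|f'(0)\|^{2g-1}$$
for all $\F$ and all disks $f$ whose center has hyperbolic systole at least $\epsilon$. The exponent $2g-1$ cannot be lowered, even for simple closed curves.
\item[(b)] Fix $\F$ and $X$, and let $m$ be the largest order of a zero of $\Phi$. Then, as $r\to0$,
$$\inf\{G_\F(f): f\text{ is a disk at }X,\ \|f'(0)\|\ge r\}\ \asymp\ \omega_m(r).$$
\end{enumerate}
\end{theorem}

Strict plurisubharmonicity in the usual quadratic sense therefore fails at every point with a multiple zero, and (a) is its optimal replacement. It follows that horospheres and Teichm\"uller spheres have finite type, at most $2g-1$ (Corollary \ref{cor:type}).

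\subsection{Remark}
The proofs in \cite{LS,Miyachi} are infinitesimal, as are those for the energy of harmonic maps to smooth targets \cite{Toledo,KWZ}. Here extremal length is never differentiated. We choose almost extremal annuli over $\partial\Delta$ and show that one holomorphic motion produces all of them, leaf by leaf, from a single annulus on $X$.

The analytic input is the theorem of \v Snirel'man \cite{Sn} and Forstneri\v c \cite{Fo} on filling tori by holomorphic disks. The idea of building holomorphic motions from such fillings comes from S\l odkowski's extension theorem \cite{Sl}; the first step in the proof of Proposition \ref{pro:fill} is of the kind used there and by Bedford and Firsova \cite{BF}. What we add is the equivariant filling of almost extremal annuli and the length--area estimate that goes with it. The method needs disjoint leaves, so it says nothing about non-simple curves. We do not claim that the constant $1/6$ in \eqref{eq:recip} is optimal.

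\subsection{Organization of the paper}
In \S\ref{sec:pre} we express extremal length as an energy of annuli and state the results we quote. The holomorphic motion is constructed in \S\ref{sec:motion}. Theorem \ref{thm:main} and the exact formula are proved in \S\ref{sec:pluri}, and Theorem \ref{thm:order} in \S\ref{sec:strict}. Applications follow in \S\ref{sec:app}.

\section{Preliminaries}\label{sec:pre}

\subsection{Tangent vectors}\label{sec:tangent}
See \cite{Ga} for background. A Beltrami differential $\mu$ on $X$ with $\|\mu\|_\infty<1$ defines a point $[\mu]\in\T(S)$, depending holomorphically on $\mu$. Any bounded $\mu$ represents a tangent vector $v$. This vector is determined by the numbers $\langle v,\psi\rangle=\int_X\mu\psi$, where $\psi$ runs over the integrable holomorphic quadratic differentials. The norm $\|v\|$ is the norm of this functional, and equals the least norm of a representative.

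If $\|v\|\le1$, the representatives with $\|\mu\|_\infty\le1$ form a nonempty weak-$*$ compact set, on which $\int|\mu|^2|q|$ is lower semicontinuous. So the minimum $N(v)$ is attained, and it vanishes only for $v=0$. Throughout we write
$$\nu=\mu\,q/|q|,$$
which is a function on $X$. Its mean for the probability measure $|q|$ is $\langle v,q\rangle$. Hence $N^\perp(v)$ is the least variance of $\nu$. It vanishes exactly when $v$ is represented by a multiple of $\bar q/|q|$.

\subsection{Extremal length and quadratic differentials}
Let $\gamma$ be a simple closed curve as in the introduction, with a fixed orientation, and let $E=\Ext_\gamma(X)$. The theorem of Jenkins and Strebel \cite[\S21]{St} provides a holomorphic quadratic differential $\Phi$ whose closed vertical trajectories are homotopic to $\gamma$ and fill, up to a null set, one cylinder of height $1$ and circumference $E$. Thus $\int|\Phi|=E$. By the heights inequality \cite[\S24]{St}, every rectifiable closed curve $\gamma'$ homotopic to $\gamma$ satisfies
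\begin{equation}\label{eq:height}
\int_{\gamma'}|\im\sqrt\Phi|\ge E.
\end{equation}

In finite type, weighted simple closed curves are dense in the space of measured foliations. Every $\F$ is the vertical foliation of a unique integrable $\Phi$ on $X$. Both $\Phi$ and $\Ext_\F(X)=\int|\Phi|$ are continuous in $(\F,X)$ and homogeneous of degree two in $\F$ \cite{HM,Ke,Ga}.

\subsection{Realizing extremal length by energy of annuli}
Let $\A=(\mathbb{R}/\mathbb{Z})\times(0,1)$, with coordinates $(x,y)$.

\begin{definition}
An \emph{annulus} in $X$ is a locally quasiconformal embedding $e:\A\to X$ which maps the circles $y=\mathrm{const}$ to curves homotopic to $\gamma$ as oriented curves. Its \emph{shape} and \emph{energy} are
$$\tau=\frac{\partial_ye}{\partial_xe},\qquad D(e)=\int_\A\frac{dx\,dy}{\im\tau}.$$
\end{definition}

The shape does not depend on the conformal coordinate on $X$, and $\im\tau>0$ almost everywhere. The Jacobian of $e$ is $|\partial_xe|^2\im\tau$, and $D(e)$ is the Dirichlet integral of $y\circ e^{-1}$. Define the angle $\alpha$ between the circles and the vertical direction by
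\begin{equation}\label{eq:alpha}
\Phi(e)(\partial_xe)^2=-|\Phi(e)|\,|\partial_xe|^2\exp(2i\alpha).
\end{equation}
We use $e$ to identify functions on $\A$ with functions on $e(\A)$.

\begin{lemma}\label{lem:LA}
For every annulus $e$ and every positive measurable function $\Theta$ on $\A$,
$$\Ext_\gamma(X)\le\int_\A\frac{\Theta\,dx\,dy}{\im\tau}\cdot\int_{e(\A)}\frac{\cos^2\alpha}{\Theta}\,|q|.$$
In particular $\Ext_\gamma(X)\le D(e)$. Equality holds for the affine parametrization of the cylinder of $\Phi$.
\end{lemma}

\begin{proof}
Integrating \eqref{eq:height} over the circles gives
$$E\le\int_\A|\Phi(e)|^{1/2}|\partial_xe|\,|\cos\alpha|\,dx\,dy.$$
Apply the Cauchy--Schwarz inequality, change variables, and use $\Phi=Eq$. For the cylinder of $\Phi$ we have $\tau=i/E$.
\end{proof}

Apply the lemma to the image of the cylinder of $\Phi$ under a quasiconformal map with coefficient $\mu$. This gives the classical bound
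\begin{equation}\label{eq:upper}
\frac{\Ext_\F([\mu])}{\Ext_\F(X)}\le\int_X\frac{|1-\nu|^2}{1-|\nu|^2}\,|q|
\end{equation}
for $\F=\gamma$, and then for all measured foliations by density. For the disk $f(t)=[t\mu]$ it yields
\begin{equation}\label{eq:linear}
G_\F(f)\le\av\frac{\Ext_\F(f(t))}{\Ext_\F(X)}\,d\lambda-1\le\int_X\frac{2|\mu|^2}{1-|\mu|^2}\,|q|.
\end{equation}

\subsection{Holomorphic motions and the Riemann--Hilbert problem}
A \emph{holomorphic motion} of $Z\subset\widehat\C$ is a family of injections $W_t:Z\to\widehat\C$, $t\in\Delta$, holomorphic in $t$, with $W_0=\mathrm{id}$. Suppose that $Z$ is invariant under a group $\Gamma$ of M\"obius maps. The motion is \emph{equivariant} if for each $B\in\Gamma$ and each $t$ there is a M\"obius map $B_t$ with $W_tB=B_tW_t$ on $Z$.

A holomorphic motion extends to $\overline Z$ and is jointly continuous. If $Z=\widehat\C$, the maps $W_t$ are quasiconformal, and their Beltrami coefficients depend holomorphically on $t$ as elements of $L^\infty$ \cite{BR}.

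\begin{theorem}[S\l odkowski \cite{Sl}, Earle--Kra--Krushkal \cite{EKK}]\label{thm:EKK}
An equivariant holomorphic motion of a set with at least three points extends to an equivariant holomorphic motion of $\widehat\C$. Every holomorphic map $f:\Delta\to\T(S)$ has the form $f(t)=[\beta_t]$, where $\beta_t$ is a holomorphic family of Beltrami differentials on $f(0)$ with $\beta_0=0$.
\end{theorem}

\begin{theorem}[\v Snirel'man \cite{Sn}, Forstneri\v c \cite{Fo}; see also \cite{We}]\label{thm:RH}
Let $C_t$, $t\in\partial\Delta$, be a smooth family of smooth Jordan curves in $\C$, each surrounding $0$, and let $b\in C_1$. There is exactly one continuous zero-free function $\varphi$ on $\overline\Delta$, holomorphic in $\Delta$, such that $\varphi(1)=b$ and $\varphi(t)\in C_t$ for all $t\in\partial\Delta$. It is smooth on $\overline\Delta$.
\end{theorem}

\section{Holomorphic variation of annuli}\label{sec:motion}

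In this section we fix $\gamma$ and a disk $f$ at $X$.

\subsection{The family of surfaces and their annular covers}
Write $X=\Hp/\Gamma$, where $\Hp$ is the upper half-plane and $\gamma$ corresponds to $A(z)=\exp(\ell)z$, $\ell>0$. By Theorem \ref{thm:EKK}, $f(t)=[\beta_t]$ on a neighborhood of $\overline\Delta$. Let $w_t$ be the quasiconformal map of $\widehat\C$ fixing $0,1,\infty$, with coefficient $\beta_t$ on $\Hp$ and $0$ elsewhere. This is an equivariant holomorphic motion. Put
$$\Omega_t=w_t(\Hp),\qquad B_t=w_tBw_t^{-1}\quad(B\in\Gamma),\qquad X_t=\Omega_t/\{B_t:B\in\Gamma\}.$$
The surface $X_t$ represents $f(t)$. The $X_t$ are the fibers of a holomorphic submersion, whose total space is the quotient of the open set $\{(t,z):z\in\Omega_t\}$ by $\Gamma$.

Let $L_t(\zeta)$ be the continuous logarithm of $w_t(\exp\zeta)$ with $L_0(\zeta)=\zeta$. Each $L_t$ is a homeomorphism of $\C$, and $L_t(\zeta+\ell)=L_t(\zeta)+\ell_t$, where $\ell_t$ is holomorphic and $A_t(z)=\exp(\ell_t)z$. Since $0$ is the repelling fixed point of $A_t$, we have $\re\ell_t>0$. The formula
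$$k_t\big(\exp(2\pi i\zeta/\ell)\big)=\exp\big(2\pi iL_t(\zeta)/\ell_t\big)$$
defines a holomorphic motion of $\C^*$ by homeomorphisms. Its extension to $\widehat\C$ fixes $0$ and $\infty$. Put
$$R_0=\{\exp(-2\pi^2/\ell)<|w|<1\},\qquad R_t=k_t(R_0).$$
The map $P_t(z)=\exp(2\pi i\log z/\ell_t)$ is holomorphic in $(t,z)$ and identifies $\Omega_t/\langle A_t\rangle$ with the plane domain $R_t$.

\subsection{Almost extremal annuli over the circle}
A \emph{smooth loop} is a family of annuli $e_t$ in $X_t$, $t\in\partial\Delta$, which extend to smooth embeddings of $\overline\A$ depending smoothly on $t$.

\begin{lemma}\label{lem:loop}
For each $\epsilon>0$ there is a smooth loop with
$$\av\big(D(e_t)-\Ext_\gamma(X_t)\big)\,d\lambda<2\epsilon.$$
\end{lemma}

\begin{proof}
Lift the unit vector field of $\partial\Delta$ to a smooth vector field on the union of the $X_t$, $t\in\partial\Delta$. Its flow transports any compact subset of a fiber to all nearby fibers.

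For $s\in\partial\Delta$, a large closed subcylinder of the Strebel cylinder of $X_s$ has energy less than $\Ext_\gamma(X_s)+\epsilon$. By continuity, its transports satisfy the corresponding inequality over an open arc around $s$. Cut $\partial\Delta$ into finitely many closed arcs, each inside one of these open arcs.

At a division point we have two orientation-preserving embeddings of $\overline\A$ in one fiber, with homotopic oriented cores. The cores are isotopic \cite{Ep}. By uniqueness of tubular neighborhoods, the two embeddings are joined by a smooth path of embeddings. Transport this path by the flow, and run through it while $t$ crosses a short arc around the division point. This produces a smooth loop. The energy on the short arcs is bounded independently of their length, so their contribution can be made less than $\epsilon$.
\end{proof}

\subsection{Filling a loop of annuli}

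\begin{proposition}\label{pro:fill}
For every smooth loop $e_t$ there are $C^1$ annuli $g_t$ in $X_t$, $t\in\overline\Delta$, with shapes $\tau_t$, such that:
\begin{enumerate}
\item[(i)] for $t\in\partial\Delta$, the maps $g_t$ and $e_t$ send each circle onto the same curve, and hence $D(g_t)=D(e_t)$;
\item[(ii)] for each $p\in\A$, the function $t\mapsto\tau_t(p)$ maps $\overline\Delta$ continuously into $\Hp$ and is holomorphic in $\Delta$;
\item[(iii)] $f'(0)$ has a representative $\mu$ with $\|\mu\|_\infty\le1$ which on $g_0(\A)$ is given by
\begin{equation}\label{eq:mu}
\mu=-a\,\frac{\partial_xg_0}{\overline{\partial_xg_0}},\qquad a=\frac{1}{2i\im\tau_0}\,\frac{d\tau_t}{dt}\Big|_{t=0}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\widetilde\A=\mathbb{R}\times(0,1)$. Each $e_t$ has a lift $\widetilde\A\to\Omega_t$ conjugating $x\mapsto x+1$ to $A_t$. The lift is unique up to the centralizer of $A_t$, which is $\langle A_t\rangle$ because $\gamma$ is primitive. Composing with $P_t$ gives a canonical embedding $\hat e_t:\A\to R_t$, smooth in $t$. The image $C_{t,y}$ of the circle at height $y$ surrounds $0$.

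For $p=(x,y)\in\A$, let $\varphi_p$ be the zero-free function of Theorem \ref{thm:RH} with
$$\varphi_p(t)\in C_{t,y}\quad(t\in\partial\Delta),\qquad\varphi_p(1)=\hat e_1(p).$$
Put $\hat g_t(p)=\varphi_p(t)$.

\smallskip
\emph{Step 1: each $\hat g_t$ is a local diffeomorphism.}
Write $\hat e_t^{-1}(w)=(\xi(t,w),u(t,w))$. The functions $\xi,u$ are smooth on an open subset of $\partial\Delta\times\C$. Let $\mathcal{B}$ be the Banach space of holomorphic functions on $\Delta$ with boundary values in the H\"older class $C^{1/2}$. Near $\varphi_p$ consider the $C^1$ map
$$T(\varphi)=\big(\xi(1,\varphi(1)),\,u(\cdot,\varphi(\cdot))\big)\in(\mathbb{R}/\mathbb{Z})\times C^{1/2}(\partial\Delta,\mathbb{R}).$$
We have $T(\varphi_p)=(x,y)$. The second component of its derivative at $\varphi_p$ is $\psi\mapsto2\re(n\psi)$, where $n(t)=\partial_wu(t,\varphi_p(t))$.

The vector $\overline{n(t)}$ is a nonzero normal to $C_{t,y}$, and we claim that its winding number is zero. For a small real $\delta$ of the right sign, $\varphi_p(t)-\delta\overline{n(t)}$ lies inside $C_{t,y}$ for all $t$. The interiors of these curves form a disk bundle over $\partial\Delta$, so this section is homotopic in the bundle to the section $0$. Subtracting the homotopy from $\varphi_p$ shows that $\delta\bar n$ and $\varphi_p$ have the same winding number. This number is zero because $\varphi_p$ has no zeros.

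Therefore $n=\rho/\chi$, with $\rho>0$ and $\chi\in\mathcal{B}$ zero-free: take for $\log\chi$ a holomorphic function with imaginary part $-\arg n$ on $\partial\Delta$. The equation $2\re(n\psi)=s$ becomes
$$\re(\psi/\chi)=s/2\rho.$$
It is solvable in $\mathcal{B}$ for every real $s\in C^{1/2}$, uniquely up to adding $ic\chi$ with $c\in\mathbb{R}$. As $i\chi(1)$ is a nonzero tangent to $C_{1,y}$, the first component of the derivative determines $c$. So the derivative of $T$ is an isomorphism. By the inverse function theorem and the uniqueness in Theorem \ref{thm:RH}, the map $p\mapsto\varphi_p\in\mathcal{B}$ is $C^1$.

Differentiating $T(\varphi_p)=(x,y)$ gives $\partial_x\varphi_p=ic\chi$ with real $c\ne0$, and $\re(\partial_y\varphi_p/\chi)=1/2\rho>0$ on $\partial\Delta$. This real part is then positive on $\overline\Delta$. Hence $\partial_x\varphi_p$ is zero-free, and
$$\tau_t(p)=\partial_y\varphi_p(t)/\partial_x\varphi_p(t)$$
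is holomorphic in $t$ and never real on $\overline\Delta$. It lies in $\Hp$ because $\hat g_1=\hat e_1$.

For $t\in\partial\Delta$, the map $x\mapsto\xi(t,\hat g_t(x,y))$ is a local diffeomorphism of the circle, and it is the identity for $t=1$. So it is a diffeomorphism. Thus $\hat g_t$ is an embedding for $t\in\partial\Delta$, with the same circles as $\hat e_t$.

\smallskip
\emph{Step 2: each $\hat g_t$ descends to an embedding in $X_t$.}
We use the argument principle three times, in this form. Consider a connected continuous family of holomorphic functions, continuous on $\overline\Delta$ and without zeros on $\partial\Delta$. If one member is zero-free on $\overline\Delta$, then all are.

First take $\varphi_p-\varphi_{p'}$, over the connected space of pairs $p\ne p'$. This function is zero-free for $p'=p+(\delta,0)$ with $\delta$ small, since $\partial_x\varphi_p$ is. So every $\hat g_t$ is injective.

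Next take $\varphi_p(t)-k_t(b)$, with $b$ in either component of $\C\setminus R_0$. It has no zeros on $\partial\Delta$, and it is zero-free for $b=0$ and for large $b$. So $\hat g_t(\A)\subset R_t$ for all $t$. Let $g_t$ be the projection of $\hat g_t$ to $X_t$. As $\overline\Delta\times\widetilde\A$ is simply connected, there are lifts $\tilde g_t:\widetilde\A\to\Omega_t$, holomorphic in $t$, with
$$\tilde g_t(x+1,y)=A_t\tilde g_t(x,y).$$

Finally fix $B\in\Gamma\setminus\langle A\rangle$ and $p'\in\widetilde\A$, and take $\tilde g_t(p)-B_t\tilde g_t(p')$, with $p\in\widetilde\A$. It has no zeros on $\partial\Delta$, because there $g_t$ is injective and the group acts freely. As $x\to-\infty$ with $y$ fixed, $\tilde g_t(p)\to0$ uniformly on $\overline\Delta$. On the other hand, $B_t\tilde g_t(p')$ lies in $\Omega_t$ and never vanishes. So all these functions are zero-free, and every $g_t$ is injective. This proves (i) and (ii).

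\smallskip
\emph{Step 3: the motion.}
By Step 2, $B_t\tilde g_t(p)=B'_t\tilde g_t(p')$ holds exactly when $B'=BA^j$ and $p=p'+(j,0)$ for an integer $j$. This condition does not involve $t$. Hence
$$W_t=w_t\ \text{ on }\widehat\C\setminus\Hp,\qquad W_t\big(B\tilde g_0(p)\big)=B_t\tilde g_t(p)$$
defines an equivariant holomorphic motion. Extend it to $\widehat\C$ by Theorem \ref{thm:EKK}. Its Beltrami coefficients $\mu_t$ descend to $X$, and $[\mu_t]=f(t)$ because $W_t=w_t$ outside $\Hp$. By the Schwarz lemma, $\mu=\frac{d}{dt}\mu_t|_{t=0}$ has norm at most $1$, and it represents $f'(0)$.

On $\tilde g_0(\widetilde\A)$ we have $W_t=\tilde g_t\tilde g_0^{-1}$, and $d\tilde g_t=\partial_x\tilde g_t\,(dx+\tau_t\,dy)$. Therefore, on $g_0(\A)$,
\begin{equation}\label{eq:mut}
\mu_t=-\frac{\tau_t-\tau_0}{\tau_t-\overline{\tau_0}}\cdot\frac{\partial_xg_0}{\overline{\partial_xg_0}}.
\end{equation}
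Differentiating at $t=0$ gives \eqref{eq:mu}.
\end{proof}

\section{Plurisubharmonicity with remainder}\label{sec:pluri}

\subsection{An outline of the argument}
Along the annuli of Proposition \ref{pro:fill}, the energy density $1/\im\tau_t$ is the reciprocal of a positive harmonic function of $t$. The first Fourier coefficient of that function is given by the Beltrami differential. We estimate the mean of the density at each point of $\A$, and then integrate using Lemma \ref{lem:LA}. Two choices of a weight on $\partial\Delta$ give the two inequalities.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Suppose first that $\F=\gamma$, and let $E=\Ext_\gamma(X)$. Take a smooth loop $e_t$, put $d(t)=D(e_t)$, and let $g_t,\tau_t,\mu,a$ be as in Proposition \ref{pro:fill}. At each point of $\A$, the function $h(t)=\im\tau_t/\im\tau_0$ is positive and harmonic, with
$$\av h\,d\lambda=1,\qquad\av\bar t\,h\,d\lambda=a.$$
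It follows that $|a|<1$ and
\begin{equation}\label{eq:var}
\av|\bar t-a|^2h\,d\lambda=1-|a|^2.
\end{equation}
Let $\alpha$ be the angle of $g_0$. By \eqref{eq:alpha} and \eqref{eq:mu}, $\nu=a\exp(2i\alpha)$ on $g_0(\A)$.

Given a positive continuous function $\phi$ on $\partial\Delta$, set
$$\Theta=\av\frac{\phi^2}{h}\,d\lambda,\qquad
s=\begin{cases}\cos^2\alpha/\Theta&\text{on }g_0(\A),\\0&\text{elsewhere on }X.\end{cases}$$
Fubini's theorem and Proposition \ref{pro:fill}(i) give
\begin{equation}\label{eq:fubini}
\int_\A\frac{\Theta\,dx\,dy}{\im\tau_0}=\av\phi^2d(t)\,d\lambda.
\end{equation}
So Lemma \ref{lem:LA}, applied to $g_0$, reads
\begin{equation}\label{eq:key}
E\le\av\phi^2d(t)\,d\lambda\cdot\int_Xs\,|q|.
\end{equation}

\emph{The logarithm.} Let $M=\exp\av\log d(t)\,d\lambda$ and $\phi^2=M/d$. Both $\log\phi$ and $\log|\bar t-a|$ have mean zero. As in Szeg\H{o}'s inequality, two applications of Jensen's inequality and \eqref{eq:var} give
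$$\Theta\ge\exp\Big(-\av\log\big(|\bar t-a|^2h\big)\,d\lambda\Big)\ge\frac1{1-|a|^2}.$$
Thus $s\le1-|\mu|^2$ on $g_0(\A)$. The same holds elsewhere because $|\mu|\le1$. By \eqref{eq:key},
\begin{equation}\label{eq:M}
E\le M\,(1-N(v)).
\end{equation}

\emph{The reciprocal.} Let $H=(\av d(t)^{-1}d\lambda)^{-1}$ and $\phi=H/d$. Then $\phi$ has mean $1$, so the constant $c=\av\bar t\phi\,d\lambda$ satisfies $|c|\le1$. We have
$$c-a=\av(\bar t-a)(\phi-h)\,d\lambda,\qquad\av\frac{(\phi-h)^2}{h}\,d\lambda=\Theta-1.$$
By \eqref{eq:var} and the Cauchy--Schwarz inequality, $|c-a|^2\le(1-|a|^2)(\Theta-1)$. Also $|a-\nu|=2|a||\sin\alpha|$. Hence, on $g_0(\A)$,
$$|c-\nu|^2\le\Big(\sqrt{1-|a|^2}\,\sqrt{\Theta-1}+2|a||\sin\alpha|\Big)^2\le\Theta-1+4\sin^2\alpha.$$
Where $s\ge1/4$, we have $\Theta-1\le4s(\Theta-1)=4\cos^2\alpha-4s$, and so $|c-\nu|^2\le4(1-s)$. At all other points of $X$, we have $|c-\nu|^2\le4\le6(1-s)$. Therefore $s\le1-|c-\nu|^2/6$ almost everywhere. The integral $\int|c-\nu|^2|q|$ is at least the variance of $\nu$, which is at least $N^\perp(v)$. By \eqref{eq:key},
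\begin{equation}\label{eq:H}
E\le H\,\big(1-N^\perp(v)/6\big).
\end{equation}

\emph{Passing to the limit.} Take the loops of Lemma \ref{lem:loop} with $\epsilon\to0$. Then $d(t)\ge\Ext_\gamma(X_t)$, which is bounded below, and $d(t)\to\Ext_\gamma(X_t)$ in $L^1(\lambda)$. So \eqref{eq:M} and \eqref{eq:H} give \eqref{eq:log} and \eqref{eq:recip} for $\gamma$.

Both inequalities are unchanged when $\F$ is rescaled. Replacing $q$ by $q'$ changes $N(v)$ and $\langle v,q\rangle$ by at most $\int|q-q'|$. By density and continuity, the inequalities hold for all measured foliations in finite type.

\emph{Sharpness.} For $f(t)=[kt\,\bar q/|q|]$ we have $N(v)=k^2$ and $N^\perp(v)=0$. By \eqref{eq:upper},
$$\frac{\Ext_\F(f(t))}{\Ext_\F(X)}\le\frac{|1-kt|^2}{1-k^2}\qquad(t\in\partial\Delta).$$
This gives the reverse inequalities in \eqref{eq:log} and \eqref{eq:recip}. For general $v$, let $\mu$ attain $N(v)$ and take $f(t)=[t\mu/\sqrt3]$. By \eqref{eq:linear},
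$$G_\F(f)\le\int_X\frac{2|\mu|^2}{3-|\mu|^2}\,|q|\le N(v).$$
This completes the proof. \qed

\subsection{The exact value of the least mean}
For $a\in\Delta$ let $\kappa(a)$ be the infimum of $\av h^{-1}d\lambda$ over positive continuous functions $h$ on $\partial\Delta$ with $\av h\,d\lambda=1$ and $\av\bar th\,d\lambda=a$. By uniform approximation it suffices to use trigonometric polynomials. The function $\kappa$ is convex and depends only on $|a|$. The estimate for $\Theta$ above, with $\phi=1$, and the choice of a Poisson kernel for $h$ show that
$$\frac1{1-|a|^2}\le\kappa(a)\le\frac{1+|a|^2}{1-|a|^2}.$$
In particular $\kappa$ is finite, and hence continuous.

\begin{theorem}\label{thm:exact}
Let $\gamma$ be a simple closed curve and $\|v\|<1$. Then
$$\inf_f\av\Ext_\gamma(f(t))\,d\lambda=\inf_{\mu,\,e}\int_\A\kappa(|\mu\circ e|)\,\frac{dx\,dy}{\im\tau}.$$
Here $f$ runs over the disks at $X$ with $f'(0)=v$, $\mu$ over the representatives of $v$ with $\|\mu\|_\infty<1$, and $e$ over the annuli in $X$, with shape $\tau$.
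\end{theorem}

\begin{proof}
Given $f$, take $\phi=1$ in \S\ref{sec:proof}. Then $\Theta\ge\kappa(a)$. By \eqref{eq:fubini} and Lemma \ref{lem:loop}, the integral on the right for $(\mu,g_0)$ exceeds the mean of $\Ext_\gamma\circ f$ by at most $2\epsilon$. In particular $D(g_0)<\infty$. To make the norm of $\mu$ less than $1$, replace it by $(1-\delta)\mu+\delta\mu'$, where $\mu'$ represents $v$ and $\|\mu'\|_\infty<1$. By convexity this increases the integral by $O(\delta)$ at most. So the left side is at least the right side.

Conversely, let $\mu$, $e$ and $\epsilon>0$ be given. For $|a|\le\|\mu\|_\infty$ choose a polynomial $\eta_a(t)=1+2at+\cdots$ with positive real part on $\overline\Delta$ and
$$\av(\re\eta_a)^{-1}d\lambda<(1+\epsilon)\kappa(a).$$
A choice made for one $a$ serves for all nearby $a$ after changing the linear term. By compactness, we may assume that $\eta_a$ is Borel in $a$, and that all $\eta_a$ map one neighborhood of $\overline\Delta$ into one compact subset of the right half-plane.

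Put $g_0=e$, define the function $a$ on $\A$ by the first equation in \eqref{eq:mu}, and set $\tau_t=\re\tau+i\eta_a(t)\im\tau$. Define $\mu_t$ by \eqref{eq:mut} on $e(\A)$ and by $t\mu$ elsewhere. Then $f(t)=[\mu_t]$ is a disk with $f'(0)=v$. The image of $e$ in $f(t)$ has shape $\tau_t$. By Lemma \ref{lem:LA},
$$\av\Ext_\gamma(f(t))\,d\lambda\le\av\int_\A\frac{dx\,dy}{\im\tau_t}\,d\lambda\le(1+\epsilon)\int_\A\kappa(a)\,\frac{dx\,dy}{\im\tau}.$$
Since $|a|=|\mu\circ e|$, the theorem follows.
\end{proof}

\section{The order of strict plurisubharmonicity}\label{sec:strict}

From now on $S$ is closed of genus $g\ge2$.

\subsection{A lower bound for the remainder}

\begin{lemma}\label{lem:N}
Let $K$ be a compact set of pairs $(X,q)$, where $\int|q|=1$ and all zeros of $q$ have order at most $m$. There is $c>0$ such that $N(v)\ge c\,\omega_m(\|v\|)$ for all $(X,q)\in K$ and $0<\|v\|\le1$.
\end{lemma}

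\begin{proof}
Below, $C\ge1$ denotes constants depending only on $K$ and $m$. Let $\sigma$ be the hyperbolic area form and $\rho=|q|/\sigma$.

By Weierstrass preparation, locally in $(X,q)$ and in a fiber coordinate $z$, the differential $q$ is the product of a monic polynomial $P(z)$ of degree $j\le m$ and a factor bounded away from zero. For $s\le1$, the set $\{|P|<s\}$ is covered by $j$ disks of radius $s^{1/m}$. By compactness,
$$\sigma\{\rho<s\}\le C\min(1,s^{2/m})\qquad(s>0).$$
Hence, for $s\le1$,
$$I(s):=\int_{\{\rho\ge s\}}\frac\sigma\rho\le\int_s^\infty\sigma\{\rho<u\}\,\frac{du}{u^2}\le
\begin{cases}C,&m=1,\\C\log(e/s),&m=2,\\Cs^{2/m-1},&m\ge3.\end{cases}$$

Let $\mu$ attain $N(v)$ and put $r=\|v\|$. Every holomorphic quadratic differential $\psi$ of norm one satisfies $|\psi|\le C\sigma$. Use $|\mu|\le1$ on $\{\rho<s\}$ and the Cauchy--Schwarz inequality on the rest of $X$. This gives
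$$r\le C\int_X|\mu|\,\sigma\le C\Big(s^{2/m}+\sqrt{N(v)\,I(s)}\Big).$$
Choose $s$ so that $Cs^{2/m}=r/2$, with the last constant $C$. Then $N(v)\ge r^2/(4C^2I(s))\ge c\,\omega_m(r)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:order}}
By \eqref{eq:log}, $G_\F(f)\ge N(f'(0))$. So Lemma \ref{lem:N} gives the lower bound in (b). By Mumford's compactness theorem, the unit differentials over the $\epsilon$-thick part form a compact set modulo the mapping class group. Their zeros have order at most $4g-4$, and $\omega_{4g-4}(r)=r^{2g-1}$. This gives the inequality in (a).

For the upper bound in (b) we use disks $f(t)=[t\mu]$. By \eqref{eq:linear}, it suffices to find, for each small $r$, a Beltrami differential $\mu$ with
$$\|\mu\|_\infty\le\tfrac12,\qquad\int_X|\mu|^2|q|\le C\omega_m(r),$$
whose tangent vector has norm at least $cr$.

If $m=1$, take $\mu=r\bar q/|q|$. If $m\ge2$, choose a closed coordinate disk $\{|z|\le1\}$ centered at a zero of order $m$. Fix a holomorphic quadratic differential $\psi$ on $X$ with $\psi(0)\ne0$; it exists by Riemann--Roch.
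\begin{itemize}
\item For $m\ge3$, let $\mu(z)=1/2$ on $|z|<\sqrt r$, and $0$ elsewhere. Then $\int\mu\psi=\frac\pi2r\psi(0)$ and $\int|\mu|^2|q|\le Cr^{(m+2)/2}$.
\item For $m=2$, let $\mu(z)=r/(|z|^2\log(1/r))$ on $\sqrt r<|z|<1$, and $0$ elsewhere. Then $\int\mu\psi=\pi r\psi(0)$ and $\int|\mu|^2|q|\le Cr^2/\log(1/r)$.
\end{itemize}
This proves (b).

It remains to see that $m=4g-4$ occurs for a simple closed curve. Put $n=2g-1$ and take the flat cylinder $(\mathbb{R}/n\mathbb{Z})\times[0,1]$. Glue the top interval $[j,j+1]$ to the bottom interval $[-j-1,-j]$ by a translation, for each $j$. The top vertices $j$ and $j+2$ become identified. As $n$ is odd, there is a single vertex, and the surface has genus $g$. The vertex has cone angle $2\pi n$. So the Strebel differential of the core curve has a zero of order $2n-2=4g-4$, and (b) shows that the exponent in (a) is optimal. \qed

\begin{remark}
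For $m\ge2$, the Beltrami differentials above tend to $0$ almost everywhere with norm at most $1/2$, so the disks shrink to $X$. By \eqref{eq:linear}, the mean of $\Ext_\F$ on them exceeds $\Ext_\F(X)$ by $o(\|f'(0)\|^2)$. Hence $\Ext_\F-c|\zeta|^2$ is not plurisubharmonic near $X$, for any $c>0$ and any holomorphic chart $\zeta$. The locus of simple zeros, on which Liu and Su prove strict plurisubharmonicity of $\Ext_\gamma$, is therefore the largest open set where it holds.
\end{remark}

\section{Some applications}\label{sec:app}

Krushkal \cite{Kr} proved that the Teichm\"uller distance $d_T$ from a point is plurisubharmonic, and Miyachi \cite{Miyachi} derived this from extremal length. The same derivation now gives a remainder that does not depend on the base point.

\begin{corollary}\label{cor:dist}
Let $Y\in\T(S)$, and let $f$ be a disk at a surface $X$ of systole at least $\epsilon$. Then
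$$\av d_T(Y,f(t))\,d\lambda\ge d_T(Y,X)+\tfrac12c(g,\epsilon)\,\|f'(0)\|^{2g-1}.$$
\end{corollary}

\begin{proof}
By Kerckhoff's formula \cite{Ke}, $2d_T(Y,\cdot)=\max_\F\log(\Ext_\F(\cdot)/\Ext_\F(Y))$. Apply Theorem \ref{thm:order}(a) to a foliation attaining the maximum at $X$.
\end{proof}

\subsection{Order of contact with complex curves}
Let $U$ be a real function near $X$. Following D'Angelo \cite{DA}, define the \emph{type} at $X$ of its level set as the supremum of the numbers $p$ such that
\begin{equation}\label{eq:contact}
|U(f(t))-U(X)|=O\big(d_T(X,f(t))^p\big)
\end{equation}
for some nonconstant holomorphic germ $f$ with $f(0)=X$. The germ may be singular. We use $U=\log\Ext_\F$ for horospheres and $U=d_T(Y,\cdot)$ for spheres.

\begin{corollary}\label{cor:type}
Horospheres and Teichm\"uller spheres have type at most $2g-1$ at every point. If the largest order of a zero of $\Phi$ is $m\ge2$, the horosphere of $\F$ through $X$ has type exactly $(m+2)/2$ at $X$.
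\end{corollary}

\begin{proof}
Suppose that \eqref{eq:contact} holds and that $f$ has multiplicity $j$ at $0$. For small $r$, the disk $f_r(t)=f(r+rt)$ has $\|f_r'(0)\|\asymp r^j$, and $U$ oscillates on it by $O(r^{jp})$. Theorem \ref{thm:order}(a) and Corollary \ref{cor:dist} give $p\le2g-1$. On a compact neighborhood of $X$ the differentials of $\F$ have zeros of order at most $m$. So for the horosphere, Lemma \ref{lem:N} and \eqref{eq:log} give $\omega_m(r^j)=O(r^{jp})$, and hence $p\le(m+2)/2$.

For the reverse inequality we use a Schiffer variation, in the coordinate $z$ at a zero of order $m$. Let $\beta^R$ equal $R^{-2}d\bar z/dz$ on $|z|<R$ and $0$ elsewhere, and put $f(t)=[t\beta^1]$. Then $\langle f'(0),\psi\rangle=\pi\psi(0)$, so $f'(0)\ne0$.

For $\sqrt{|t|}<R\le1$, the plane map equal to $z+t\bar z/R^2$ on $|z|\le R$ and to $z+t/z$ outside is quasiconformal with coefficient $t\beta^R$. These maps agree on $|z|\ge1$. So the conformal structures $t\beta^R$ and $t\beta^1$ differ by a homeomorphism supported in the coordinate disk, and $f(t)=[t\beta^R]$.

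Take $R=2\sqrt{|t|}$, so that $|t\beta^R|\le1/4$. The support has $|q|$-area $O(|t|^{(m+2)/2})$. By \eqref{eq:upper},
$$\Ext_\F(f(t))\le\Ext_\F(X)\big(1+C|t|^{(m+2)/2}\big).$$
The same bound holds for the horizontal foliation $\F'$ of $\Phi$. Minsky's inequality \cite{Mi} gives
$$\Ext_\F(f(t))\,\Ext_{\F'}(f(t))\ge i(\F,\F')^2=\Ext_\F(X)\,\Ext_{\F'}(X),$$
which turns the upper bound for $\F'$ into a matching lower bound for $\F$. So \eqref{eq:contact} holds with $p=(m+2)/2$.
\end{proof}

\end{document}
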